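# Stable quasiperiodic nonreciprocal waves in open discrete nonlinear Schrödinger dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a plane wave incident on a finite set of Discrete Nonlinear Schrödinger sites placed between two linear leads. On the basis of simulations, Lepri and Casati suggested that this system supports exact, stable, quasiperiodic and nonreciprocal solutions, in which a defect mode coexists with the scattered wave. We prove that it does. We construct families with small and with large defect modes, with no smallness assumption on the incident amplitude or the lattice coupling. Under explicit conditions on a finite determinant, both families are nonlinearly asymptotically stable. The conditions hold, in both directions, for the dimer studied by Lepri and Casati at a suitable input. For other dimers the two transmission coefficients of stable quasiperiodic solutions come arbitrarily close to 1 and 0.

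## 1 Introduction

A wave diode transmits a signal differently in two opposite directions. Reciprocity excludes this in a linear, time-reversal invariant medium, but nonlinearity combined with a lack of mirror symmetry allows it. For the effect to be useful, the nonreciprocal state must also survive perturbations.

The Discrete Nonlinear Schrödinger (DNLS) dimer between linear leads is a minimal model of such a device. Its stationary scattering solutions are explicit and nonreciprocal [1, 2]. Variants with saturable and cubic-quintic nonlinearities have been studied [3, 4], and general limitations of Kerr isolators are known [5, 6].

Stability is less well understood. Lepri and Casati [1] found numerically that a highly transmitting solution has an oscillatory instability. It develops into a plane wave accompanied by a defect mode of a different frequency, and they suggested that exact, stable solutions of this kind exist. D'Ambroise, Kevrekidis and Lepri [7] reduced the linear stability problem of the stationary states to a finite determinant, in the spirit of [8]. Quasiperiodic nonreciprocal scattering was later observed numerically in a related model [9].

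The closest rigorous results concern states without an incident wave. Localized periodic and quasiperiodic solutions exist at weak coupling [10, 11]. Maeda [12] proved existence and asymptotic stability of small, square-summable quasiperiodic solutions of a DNLS equation with a potential. Charalampidis et al. [13] constructed time-reversible quasiperiodic solutions on a uniform background at weak coupling; those they examined numerically were unstable. Scattering by breathers has been treated in the linear approximation [14].

An incident wave of finite amplitude changes the problem. It supplies unlimited norm, the current it carries breaks time reversibility, and neighbouring solutions differ by waves that are not square summable. To our knowledge, neither the existence nor the stability suggested in [1] has been proved. We prove both. The methods adapt standard ideas: an artificial damping term in the continuation argument [15], Kato smoothing [16], and modulation around a family of bound states [17, 18].

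Section 2 reduces the problem to the nonlinear sites. Section 3 constructs the solutions, and Sec. 4 proves their stability. In Sec. 5 the hypotheses are verified for specific dimers. Section 6 summarizes the results and their limits.

## 2 The model

We consider

$$i\dot\phi_n=V_n\phi_n-\phi_{n+1}-\phi_{n-1}+\alpha_n|\phi_n|^2\phi_n,\qquad n\in\mathbb Z, \tag{1}$$

with real coefficients that vanish outside $\Lambda=\{1,\dots,N\}$. A wave of amplitude $R_0\ne0$, wave number $k\in(0,\pi)$ and frequency $\mu=-2\cos k$ arrives from one side. Let $H$ be the linear operator on the right of (1), and $H_\Lambda$ its restriction to $\Lambda$. With $\phi=e^{-i\mu t}\psi$,

$$\dot\psi=F(\psi):=-i\big[(H-\mu)\psi+\alpha|\psi|^2\psi\big]. \tag{2}$$

We label the sites of each lead by their distance $l\ge1$ from $\Lambda$. Let $u^{\rm inc}$ equal $R_0e^{ik}(e^{-ikl}-e^{ikl})$ on the input lead and zero elsewhere. Let $\tau_L$ and $\tau_R$ equal the outgoing wave $e^{ikl}$ on the left and right lead respectively, and zero elsewhere. For a small $\sigma>0$, let $\ell^2_\sigma$ be the $\ell^2$ space with weight $e^{\sigma|n|}$, and set

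$$X=\ell^2_\sigma\oplus\mathbb C\tau_L\oplus\mathbb C\tau_R,\qquad Y=\ell^2\oplus\mathbb C\tau_L\oplus\mathbb C\tau_R,\qquad \|w\|^2=\sum_n e^{-2\sigma|n|}|w_n|^2 .$$

The phase space is $u^{\rm inc}+Y$, which $F$ maps into $\ell^2$. Solutions are global because $\frac{d}{dt}|\psi_n|\le|\psi_{n-1}|+|\psi_{n+1}|$.

For $E\notin[-2,2]$ let $q(E)$ be the root of $q+1/q=-E$ with $|q|<1$. It is continuous up to each side of the band, and $q(\mu+i0)=e^{ik}$. Put $\Gamma=e_1e_1^T+e_Ne_N^T$, where $e_n$ are the unit vectors. Let $f$ equal $R_0(1-e^{2ik})$ at the entrance site of $\Lambda$ and zero at the others.

We look for solutions $\psi=U(\Omega t)$, with $U(\theta)$ of period $2\pi$ and

$$\Omega>2+|\mu|.$$

All sidebands $\mu+j\Omega$, $j\neq0$, then lie outside the band. Write $Z=U|_\Lambda=\sum_jZ^{(j)}e^{-ij\theta}$, $q_0=e^{ik}$, and $q_j=q(\mu+j\Omega)$ for $j\neq0$. In each lead we take

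$$U=u^{\rm inc}+\sum_j q_j^{\,l}\,Z^{(j)}_{\rm edge}\,e^{-ij\theta}, \tag{3}$$

where "edge" denotes the adjacent site of $\Lambda$. Let $\mathsf q$ multiply the $j$th harmonic by $q_j$. Then (2) is equivalent to

$$G(Z,\Omega):=(H_\Lambda-\mu-\Gamma\mathsf q)Z-i\Omega Z'+\alpha|Z|^2Z-f=0 . \tag{4}$$

We regard $G$ as a real-analytic map from $H^3$ to $H^2$ (Sobolev spaces on the circle). We choose $\sigma$ so that $e^{2\sigma}|q_j|<1$ for all $j\ne0$ and all $\Omega$ considered.

Constant solutions $Z=u$ are the stationary states of [1, 2]. Nonconstant solutions are the *quasiperiodic scattering solutions*. They have basic frequencies $\mu$ and $\mu+\Omega$, and as in [1] we keep the name when these happen to be commensurate. The $q_j$ with $j\ne0$ are real, so only the zeroth harmonic carries a mean current in the leads. The transmission coefficient is therefore $|T|^2/|R_0|^2$, where $T$ is the mean of $Z$ at the exit site. We denote it by $t_L$ or $t_R$ according to the side of incidence.

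The following identity replaces energy conservation. For every $Z$,

$$\int_0^{2\pi}\operatorname{Re}\langle G(Z,\Omega),Z'\rangle\,d\theta=0. \tag{5}$$

Indeed, the term $i\Omega Z'$ contributes zero pointwise. The terms with $H_\Lambda-\mu$, $\alpha$ and $f$ are total derivatives. The term with $\mathsf q$ is proportional to $\sum_j j\,(\operatorname{Im}q_j)\langle Z^{(j)},\Gamma Z^{(j)}\rangle$, which vanishes.

The linearization at a stationary state $u$ is described, as in [7], by a $2N\times2N$ matrix:

$$M(\nu)=\begin{pmatrix}H_\Lambda-\mu+2\alpha|u|^2-\nu-q(\mu+\nu)\Gamma&\alpha u^2\\ \alpha\bar u^2&H_\Lambda-\mu+2\alpha|u|^2+\nu-q(\mu-\nu)\Gamma\end{pmatrix}. \tag{6}$$

Here $\operatorname{Im}\nu\geq0$, and real $\nu$ is approached from above. We put $D=\det M$, so that $D(-\bar\nu)=\overline{D(\nu)}$. For real $|\nu|>2+|\mu|$, $M$ is analytic and Hermitian.

We also need *pinned states*. These are constant solutions of (4) in which the equation at one site $d\in\Lambda$ is replaced by $u_d=0$. They are continued to the leads by (3). For a pinned state, $D_d$ denotes the determinant of (6) with the rows and columns of site $d$ deleted.

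## 3 Quasiperiodic scattering solutions

The solutions come in families labelled by a complex amplitude $\zeta$ of the defect mode. By a *family* we mean a $C^2$ map $\zeta\mapsto U(\zeta)\in u^{\rm inc}+X$ and a function $\Omega(|\zeta|)$ such that $U(\zeta e^{-i\Omega t})$ is a solution of the form (3)–(4).

### 3.1 Small defect modes

Let $\Omega_0>2+|\mu|$ be a simple zero of $D$. The kernel of $M(\Omega_0)$ is spanned by one vector $v=(A,B)$. We continue $A$ and $B$ to the leads with the factors $q(\mu+\Omega_0)^l$ and $q(\mu-\Omega_0)^l$. Since $q'=\sum_{l\ge1}q^{2l}$,

$$\kappa:=\sum_{n\in\mathbb Z}\big(|A_n|^2-|B_n|^2\big)=-\langle v,M'(\Omega_0)v\rangle\ne0 . \tag{7}$$

The last inequality holds because the adjugate of $M(\Omega_0)$ is a multiple of $vv^*$, so $D'(\Omega_0)$ is a multiple of $\langle v,M'(\Omega_0)v\rangle$.

**Theorem 1.** *Let $u$ be a stationary state and $\Omega_0>2+|\mu|$ a simple zero of $D$. Assume $D(j\Omega_0)\ne0$ for $j=0,2,3,\dots$. Then there is a family, defined for small $|\zeta|$, with*

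$$U(\zeta)=u+\zeta A+\bar\zeta\bar B+O(|\zeta|^2),\qquad \Omega=\Omega_0+O(|\zeta|^2).$$

*Its transmission coefficient differs from that of $u$ by $O(|\zeta|^2)$.*

*Proof.* The derivative $G_Z(u,\Omega)$ acts on the pair $(Z^{(j)},\overline{Z^{(-j)}})$ as $M(j\Omega)$. At $\Omega_0$ all these blocks are invertible, with inverse $O(1/(1+j))$, except the Hermitian block $j=1$. Hence the kernel consists of the functions

$$K_\zeta=\zeta Ae^{-i\theta}+\bar\zeta\bar Be^{i\theta},$$

and the range is its $L^2$-orthogonal complement.

The Lyapunov–Schmidt reduction gives $Z=u+K_\zeta+Z_\perp(\zeta,\Omega)$, with $Z_\perp$ orthogonal to the kernel and $Z_\perp=O(|\zeta|^2+|\zeta||\Omega-\Omega_0|)$, such that $G=K_g$. Here $g(\zeta,\Omega)\in\mathbb C$ is real-analytic. Invariance under shifts of $\theta$ implies $g=\zeta\,g_1(|\zeta|^2,\Omega)$.

Now $Z'=K_{-i\zeta}+Z_\perp'$, and $Z_\perp'$ is orthogonal to the kernel. Identity (5) therefore forces $g_1$ to be real. Moreover,

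$$g_1(0,\Omega)=\frac{\langle v,M(\Omega)v\rangle}{|v|^2}+O\big((\Omega-\Omega_0)^2\big),$$

which has a simple zero at $\Omega_0$ by (7). The implicit function theorem solves $g_1=0$ for $\Omega$ as an analytic function of $|\zeta|^2$. We let $U(\zeta)$ be the value of (3) at $\theta=0$. The mean of $Z$ is $u+O(|\zeta|^2)$, which gives the last claim. ∎

### 3.2 Large defect modes

Next we put a large oscillation on a site $d$ with $\alpha_d\neq0$. The substitution $\phi_n\to(-1)^n\bar\phi_n$ reverses the signs of $V$, $\alpha$ and all frequencies. Together with a rescaling of $\phi$, it lets us assume $\alpha_d=1$.

**Theorem 2.** *Let $u$ be a state pinned at $d$ with $D_d(0)\ne0$. Then there is a family, defined for all large $|\zeta|$, with $\Omega=|\zeta|^2$. With $\varepsilon=1/|\zeta|$, it satisfies*

$$U_d=\zeta+O(\varepsilon),\qquad \partial U_d=\mathrm{Id}+O(\varepsilon^2),$$

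*where $\partial$ is the real differential in $\zeta$. Off the site $d$, in the norm of $X$,*

$$U=u+O(\varepsilon),\qquad \partial U=O(\varepsilon^2).$$

*Proof.* Put $\Omega=\varepsilon^{-2}$ and $\Delta=V_d-\mu$, and write

$$Z_d=\varepsilon^{-1}e^{-i\theta}+\varepsilon y,\qquad y=e^{-i\theta}(y_1+iy_2),\qquad Z_n=c_n+\eta_n\quad(n\ne d).$$

Here $y_1,y_2$ are real, the $c_n$ are constants, and $y_2$ and the $\eta_n$ have zero mean. Denote the mean by $\langle\cdot\rangle$. With an auxiliary real unknown $\beta$, we solve

$$\varepsilon G_d=i\beta e^{-i\theta},\qquad \varepsilon^2\big(G_n-\langle G_n\rangle\big)=0,\qquad\langle G_n\rangle=0\quad(n\ne d). \tag{8}$$

The function $q$ is analytic in $1/E$ at infinity, and $1/(\mu+j\Omega)=\varepsilon^2/(j+\mu\varepsilon^2)$. So $\mathsf q=e^{ik}\langle\cdot\rangle+O(\varepsilon^2)$ is analytic in $\varepsilon$. The singular terms in $\varepsilon G_d$ cancel, and $\langle Z_d\rangle=\varepsilon\langle y\rangle$. Thus (8) is analytic at $\varepsilon=0$, where its first two parts read

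$$2y_1+y_2'+\Delta=0,\qquad y_1'+\beta=0,\qquad \eta_n'=0 .$$

For $\eta=0$ the third part is the equation of the pinned state. Hence $y_1=-\Delta/2$, $y_2=0$, $\beta=0$, $\eta=0$, $c=u$ is a solution.

The Jacobian at this solution is block diagonal. The $\eta$ block is invertible on functions of zero mean, and the $c$ block is invertible because $D_d(0)\ne0$. The remaining block, $(y_1,y_2,\beta)\mapsto(2y_1+y_2',\,y_1'+\beta)$, is also invertible. Its second component determines $\beta$ and $y_1-\langle y_1\rangle$, and the first then determines $\langle y_1\rangle$ and $y_2$.

The implicit function theorem gives a solution analytic in $\varepsilon$. Inserting it in (5) yields $\beta\operatorname{Re}Z_d^{(1)}=0$. Therefore $\beta=0$ and (4) holds.

Set $\zeta=\varepsilon^{-1}e^{-i\theta}$. Off the site $d$, the difference $U-u$ is analytic in $\varepsilon$ with values in $C^2(S^1;X)$, and it vanishes at $\varepsilon=0$. This includes a lead adjacent to $d$, because $q_j=O(\varepsilon^2)$ for $j\ne0$. The estimates now follow from $|\partial\theta|=\varepsilon$ and $|\partial\varepsilon|=\varepsilon^2$. ∎

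### 3.3 Transmission through a dimer with a large mode

Let $N=2$, and let $o$ be the site other than $d$. A pinned state is described by $p=\alpha_o|u_o|^2$. If the wave enters at $d$, then $u_o=0$ and $p=0$. If it enters at $o$, then

$$p\,|V_o+p+e^{-ik}|^2=4\alpha_o|R_0|^2\sin^2k . \tag{9}$$

In both cases

$$D_d(\nu)=\Big(V_o+2p+\frac1{q(\mu+\nu)}\Big)\Big(V_o+2p+\frac1{q(\mu-\nu)}\Big)-p^2 . \tag{10}$$

The value $D_d(0)$ is the derivative in $p$ of the left side of (9). Theorem 2 therefore applies to $p=0$ and to every simple real root of (9).

We claim that the transmission coefficient is

$$\frac{|T|^2}{|R_0|^2}=\frac{4(V_d-\mu)^2\sin^2k}{|V_o+p+e^{-ik}|^2}\;\Omega^{-4}+O(\Omega^{-9/2}). \tag{11}$$

To prove this, write $Z_d=ae^{-i\theta}+z$, where $z=\sum_{j\ne1}z_je^{-ij\theta}$. By the construction above, $a$ is real, $a^2=\Omega-\Delta+O(\varepsilon)$, $z=O(\varepsilon^2)$ and $\eta_o=O(\varepsilon)$. The oscillating part of $G_o=0$ then shows that $\eta_o=\eta_o^{(1)}e^{-i\theta}+O(\varepsilon^3)$. The harmonics 2 and 0 of $G_d=0$ become

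$$a^2\bar z_0=\Delta z_2+O(\varepsilon^3),\qquad (\Delta-e^{ik}+2a^2)z_0+a^2\bar z_2=c_o+f_d+O(\varepsilon^3).$$

The first equation gives $z_0=O(\varepsilon^4)$. The second then gives $\bar z_2=\varepsilon^2(c_o+f_d)+O(\varepsilon^4)$, and so

$$z_0=\Delta\varepsilon^4(c_o+f_d)+O(\varepsilon^5).$$

If the wave enters at $o$, then $f_d=0$ and $T=z_0$. Also $c_o=f_o/(V_o+p+e^{-ik})+O(\varepsilon)$ and $|f_o|=2|R_0|\sin k$. This yields (11).

If the wave enters at $d$, then $T=c_o=O(\varepsilon)$, and $\langle G_o\rangle=0$ reads

$$(V_o+e^{-ik})c_o+\alpha_o\langle|Z_o|^2Z_o\rangle=z_0 .$$

The form of $\eta_o$ implies $\langle|Z_o|^2Z_o\rangle=O(\varepsilon^2|c_o|+\varepsilon^5)$. Hence $T=\Delta\varepsilon^4f_d/(V_o+e^{-ik})+O(\varepsilon^5)$, which is (11) with $p=0$.

## 4 Stability of the quasiperiodic solutions

We use one spectral condition for each family.

**(S1)** The only zeros of $D$ in $\operatorname{Im}\nu\ge0$ are two simple zeros $\pm\Omega_0$, with $\Omega_0>2+|\mu|$.

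**(S2)** The determinant $D_d$ has no zeros in $\operatorname{Im}\nu\ge0$.

They imply the hypotheses of Theorems 1 and 2 respectively. A perturbation generally changes the mode amplitude, and with it the outgoing waves. One therefore cannot expect closeness in $\ell^2$ for all times, and we measure the deviation in the weighted norm $\|\cdot\|$.

**Theorem 3.** *Consider the family of Theorem 1 under (S1), or that of Theorem 2 under (S2). There are constants $\rho_0,C>0$ with the following property. Let $|\zeta_0|\le\rho_0$ in the first case, or $|\zeta_0|\ge1/\rho_0$ in the second, and let*

$$\rho:=\|\psi(0)-U(\zeta_0)\|_Y\le\rho_0 .$$

*Then $\psi(t)=U(\zeta(t))+w(t)$ for all $t\ge0$, where*

$$\sup_{t\ge0}\Big(\|w(t)\|+\big||\zeta(t)|-|\zeta_0|\big|\Big)+\Big(\int_0^\infty\|w\|^2dt\Big)^{1/2}\le C\rho .$$

*As $t\to\infty$, $\|w(t)\|\to0$, $|\zeta(t)|$ converges, and $\dot\zeta+i\Omega(|\zeta|)\zeta\to0$.*

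Thus the perturbed solution stays near the original orbit and converges to a nearby orbit of the family. If $C\rho<|\zeta_0|$, the defect mode survives forever. In the second case the size of the admissible perturbations does not shrink as $\Omega\to\infty$.

### 4.1 The linear estimate

Let

$$L_Uw=-i\big[(H-\mu)w+\alpha(2|U|^2w+U^2\bar w)\big].$$

Under (S1) put $L=L_u$. Under (S2) let $L$ be $L_u$ on the lattice with site $d$ removed. Under (S1) we also define

$$P(w)=\kappa^{-1}\sum_n(\bar A_nw_n-\bar B_n\bar w_n).$$

This functional is bounded in the norm $\|\cdot\|$. It satisfies $P(\zeta A+\bar\zeta\bar B)=\zeta$ and, by the eigenvalue equation, $P(Lw)=-i\Omega_0P(w)$.

**Lemma.** *Let $\dot w=Lw+h$ on $[0,t_1]$, with $w(0)\in Y$ and $h$ continuous with values in $X$. Under (S1) assume also that $P(w(t))=0$. Then, with $C$ independent of $t_1$,*

$$\int_0^{t_1}\|w\|^2dt\le C\mathcal N^2,\qquad \mathcal N^2:=\|w(0)\|_Y^2+\int_0^{t_1}\|h\|_X^2dt .$$

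*Proof.* Set $h=0$ for $t>t_1$ and continue $w$. The constraint $P(w)=0$ persists. The transform $\hat w(\nu)=\int_0^\infty e^{i\nu t}w\,dt$ exists for large $\operatorname{Im}\nu$, because $L$ is bounded on $\ell^\infty$. The transform of $\bar w$ is $\hat w^\sharp(\nu):=\overline{\hat w(-\bar\nu)}$.

*The leads.* Let $H_+$ be the hopping operator on a lead with a Dirichlet condition at $l=0$. On each lead let $\chi$ solve $\dot\chi=-i(H_+-\mu)\chi+h$ with $\chi(0)=w(0)$. Then

$$\hat\chi=-i\,g(\mu+\nu)\,\big(w(0)+\hat h\big),\qquad g(E)=(H_+-E)^{-1}.$$

With $q=q(E)$ and $\tau_l=e^{ikl}$, one has

$$g_{ll'}=q^{|l-l'|+1}\big(1+q^2+\dots+q^{2\min(l,l')-2}\big),\qquad (g\tau)_l=\frac{q^l-e^{ikl}}{E-\mu}.$$

For $\operatorname{Im}E>0$ it follows that $|g_{ll'}|\le\min(l,l')$ and $|(g\tau)_l|\le Cl/(1+|E-\mu|)$. The second bound uses that $q$ is Lipschitz near $\mu+i0$. These bounds control the contribution of $h$ and that of the outgoing part of $w(0)$.

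For the $\ell^2$ part $w^0$ of $w(0)$, let $\tilde w$ be its unitary sine transform. Plancherel's theorem in $t$ gives

$$\int_{\mathbb R}\big|(e^{-itH_+}w^0)_l\big|^2dt=2\int_0^\pi\frac{\sin^2 l\xi}{\sin\xi}|\tilde w(\xi)|^2d\xi\le2l\,\|w^0\|_{\ell^2}^2 .$$

Consequently the function

$$m(\nu):=\|\hat\chi(\nu)\|+\|\hat h(\nu)\|_X+\frac{\|w(0)\|_Y}{1+|\nu|}$$

has $L^2$ norm at most $C\mathcal N$ on every horizontal line in the upper half-plane.

*Matching.* On the leads, $\hat w=\hat\chi+q(\mu+\nu)^l\hat w_{\rm edge}$. On $\Lambda$,

$$M(\nu)\binom{\hat w}{\hat w^\sharp}=\binom{s}{s^\sharp},\qquad s=-i\big(w(0)+\hat h\big)\big|_\Lambda+\hat\chi_0e_1+\hat\chi_{N+1}e_N .$$

Under (S2), site $d$ is deleted from this system and $\hat w_d=0$. The determinant has no zeros for $\operatorname{Im}\nu>0$, so these formulas continue $\hat w$ analytically to the upper half-plane.

The matrix is continuous up to the real axis and equals $\nu\operatorname{diag}(-1,1)+O(1)$. Its inverse is therefore $O(1/(1+|\nu|))$, except, under (S1), in small discs around $\pm\Omega_0$. Outside those discs we obtain

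$$\|\hat w(\nu)\|\le C\big(m(\nu)+m(-\bar\nu)\big). \tag{12}$$

*The poles.* Near $\Omega_0$, the inverse $M^{-1}$ has a simple pole with residue proportional to $vv^*$. Also $q(\mu\pm\nu)^l=q(\mu\pm\Omega_0)^l+O(l|\nu-\Omega_0|)$. Hence, in the norm $\|\cdot\|$ and for some scalar $\gamma(\nu)$,

$$(\hat w,\hat w^\sharp)=\gamma(\nu)\,(A,B)+O\big(m(\nu)+m(-\bar\nu)\big).$$

The constraint gives $\sum_n(\bar A_n\hat w_n-\bar B_n\hat w_n^\sharp)=0$, first for large $\operatorname{Im}\nu$ and then by analytic continuation. Since $\kappa\ne0$, the coefficient $\gamma$ obeys the same bound as the remainder. So (12) holds near $\Omega_0$, and the bound on $\hat w^\sharp$ gives it near $-\Omega_0$.

Thus $\hat w$ lies in the Hardy space of the upper half-plane, with norm at most $C\mathcal N$. The Paley–Wiener theorem completes the proof. ∎

### 4.2 Proof of Theorem 3

Put $r=|\zeta|$. Let $\varepsilon=r$ under (S1) and $\varepsilon=1/r$ under (S2).

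*Decomposition.* We write $\psi=U(\zeta)+w$. We fix $\zeta$ by the condition $P(w)=0$ under (S1), and by $w_d=0$ under (S2). By Theorems 1 and 2, the maps $\zeta\mapsto P(U(\zeta)-u)$ and $\zeta\mapsto U_d(\zeta)$ are $C^1$-close to the identity for small $\varepsilon$. So $\zeta(t)$ is well defined and $C^1$ while $\varepsilon$ and $\|w\|$ are small. Initially,

$$|\zeta(0)-\zeta_0|+\|w(0)\|_Y\le C\rho .$$

With $e=\dot\zeta+i\Omega\zeta$, equation (2) becomes

$$\dot w=L_Uw+\mathcal R-\partial U\,e,\qquad \mathcal R=-i\alpha\big(2U|w|^2+\bar Uw^2+|w|^2w\big). \tag{13}$$

The remainder $\mathcal R$ is supported in $\Lambda$ and is $O(\|w\|^2)$. This holds uniformly under (S2) as well, since $\mathcal R_d=0$.

Under (S1), applying $P$ to (13) gives $|e|\le C(\varepsilon+\|w\|)\|w\|$. Under (S2), the component $d$ of (13) is $\partial U_d\,e=i(w_{d-1}+w_{d+1})$. Hence $|e|\le C\|w\|$, while $\partial U=O(\varepsilon^2)$ on the other sites. In both cases,

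$$\dot w=Lw+h,\qquad\|h\|_X\le C(\varepsilon+\|w\|)\|w\|,\qquad|e|\le C\|w\| .$$

Fix a small $\varepsilon_1$, and suppose that $\varepsilon\le\varepsilon_1$ and $\|w\|\le\varepsilon_1$ on $[0,t_1]$. In the Lemma, the term with $h$ can then be absorbed into the left side. Since also $\|\dot w\|\le C\|w\|$, we get

$$\int_0^{t_1}\|w\|^2dt+\sup_{[0,t_1]}\|w\|^2\le C\rho^2 . \tag{14}$$

*The action of the defect mode.* Estimate (14) makes $\dot r$ square integrable, which does not exclude a slow drift. We now show that a corrected action changes only at second order in $w$.

Let $\omega(a,b)=\operatorname{Im}\sum_n\bar a_nb_n$. If one sequence decays exponentially and the other is bounded, then

$$\omega(L_Ua,b)+\omega(a,L_Ub)=0 . \tag{15}$$

Write $\zeta=re^{-i\theta}$, $\Theta=\partial_\theta U$ and $U_r=\partial_rU$. The outgoing waves in (3) do not depend on $\theta$, so $\Theta\in\ell^2_\sigma$. Differentiating $F(U)=\Omega\Theta$ gives

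$$L_U\Theta=\Omega\,\partial_\theta\Theta,\qquad L_UU_r=\Omega\,\partial_\theta U_r+\Omega'(r)\,\Theta .$$

By (15), $\omega(\Theta,U_r)$ is therefore independent of $\theta$. Define $I(r)$ by $I'(r)=\omega(\Theta,U_r)$. Theorems 1 and 2 give

$$I'(r)=\kappa r+O(r^2)\ \text{ under (S1)},\qquad I'(r)=r+O(1/r)\ \text{ under (S2)}. \tag{16}$$

Since $\omega(\Theta,\Theta)=0$, we have $\omega(\Theta,\partial U\,e)=\frac{d}{dt}I(r)$. Both sides vanish when $r=0$. Using (13), (15) and $\dot\Theta=L_U\Theta+\partial\Theta\,e$, we find

$$\frac{d}{dt}\big[I(r)+\omega(\Theta,w)\big]=\omega(\partial\Theta\,e,w)+\omega(\Theta,\mathcal R)=O(\|w\|^2). \tag{17}$$

The bound is uniform under (S2). Indeed, site $d$ contributes to neither term, and $\Theta$ and $\partial\Theta$ are bounded off that site.

*Conclusion.* In both cases $|\omega(\Theta,w)|\le Cr\|w\|$. Integrating (17) and using (14) and (16) gives

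$$|r(t)^2-r(0)^2|\le C\rho\,\big(r(t)+r(0)+\rho\big),$$

and hence $|r(t)-r(0)|\le C\rho$. If $\rho_0$ is much smaller than $\varepsilon_1$, this estimate and (14) strictly improve the assumed bounds on $\varepsilon$ and $\|w\|$. By continuity they hold for all $t\geq0$.

Both $\|w\|$ and $\|\dot w\|$ are square integrable on $[0,\infty)$, so $\|w\|\to0$ and $e\to0$. The right side of (17) is integrable, so $I(r(t))$ converges. As $I$ is strictly monotone, $r(t)$ converges too. ∎

## 5 Nonreciprocal transmission through dimers

We now take $N=2$. The spectral conditions become elementary at $k=\pi/2$, the value used in [1]. There $\mu=0$, and $x=-1/q(\nu)$ satisfies $\nu=x+1/x$. As $\nu$ runs over the closed upper half-plane, $x^2$ covers the set $|x^2|\ge1$. Put

$$p_n=\alpha_n|u_n|^2,\quad a_n=V_n+2p_n,\quad b_n=a_n^2-p_n^2,\quad K=2a_1a_2+2\alpha_1\alpha_2\operatorname{Re}(u_1^2\bar u_2^2).$$

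Grouping the rows and columns of (6) by site gives $D=\det(C_1C_2-1)$, where

$$C_n=\begin{pmatrix}a_n-x&\alpha_nu_n^2\\ \alpha_n\bar u_n^2&a_n+x\end{pmatrix}.$$

Hence $D=Q(x^2)$ with

$$Q(z)=(z-b_1)(z-b_2)-2z+1-K .$$

Condition (S1) says that $Q$ has one root in $(-1,1)$ and one in $(1,\infty)$. Similarly, (10) becomes $D_d=(V_o+p)(V_o+3p)-x^2$. At $k=\pi/2$ we therefore have

$$\text{(S1)}\iff Q(1)<0<Q(-1),\qquad \text{(S2)}\iff|(V_o+p)(V_o+3p)|<1 . \tag{18}$$

For any $k$, formula (10) and $|q|\le1$ show that

$$|V_o+2p|+|p|<1\ \Longrightarrow\ \text{(S2)}. \tag{19}$$

Conditions (S1) and (S2) are open in all the parameters, including $k$. The underlying state persists because the determinant is nonzero at $\nu=0$. The determinant varies continuously up to the real axis and has a fixed leading term at infinity. Finally, the simple zeros $\pm\Omega_0$ stay simple and real, since $D$ is analytic and real near them. The examples below are thus not isolated, and they persist for $\mu\neq0$.

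In the next statement, "stable" has the meaning of Theorem 3. The two directions of incidence are always compared at the same $k$ and $|R_0|$.

**Theorem 4.**

*(a) Let $\alpha_1\alpha_2\ne0$ and $V_1\ne\mu$, with $k$ arbitrary. For all but at most two values of $|R_0|$, there are quasiperiodic solutions in both directions for every large $\Omega$ (with the sign convention of Sec. 3.2). The ratio $t_L/t_R$ at equal $\Omega$ tends to a limit different from 1.*

*(b) Take the dimer of [1]: $V_1=-2.625$, $V_2=-2.375$, $\alpha_1=\alpha_2=1$, $k=\pi/2$. At an input $|R_0|^2\approx0.646$ it has stable quasiperiodic solutions with small defect modes and*

$$0.15<t_L<0.18,\qquad 0.46<t_R<0.47 .$$

*At the same input it has stable quasiperiodic solutions in both directions for every large $\Omega$, with $0.82<t_L/t_R<0.85$.*

*(c) For every $\eta>0$, some dimer and input admit stable quasiperiodic solutions with $t_L>1-\eta$ and $t_R<\eta$. Moreover, every right-incoming stationary solution at that input has $t_R<\eta$.*

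*(d) There are dimers with $\alpha_1=\alpha_2=1$ whose stable large-mode solutions have an arbitrarily large ratio $t_L/t_R$ at equal $\Omega$.*

*Proof of (a).* Take $d=1$. The cubic (9) has a simple real root $p\ne0$ unless it has a triple root, which happens for at most one value of $|R_0|$. By (11),

$$\frac{t_L}{t_R}\longrightarrow\frac{|V_2+p+e^{-ik}|^2}{|V_2+e^{-ik}|^2}. \tag{20}$$

The limit is 1 only if $p=-2(V_2+\cos k)$. This excludes at most one more value of $|R_0|$.

*Proof of (b).* Label the entrance and exit sites "in" and "out", and put $s=|T|^2$ and $\delta_n=V_n+p_n$. The stationary equations give $u_{\rm in}=(\delta_{\rm out}-i)u_{\rm out}$. Therefore

$$p_{\rm out}=s,\qquad p_{\rm in}=s(1+\delta_{\rm out}^2),\qquad K=2a_1a_2+2s^2(\delta_{\rm out}^2-1),$$

$$4|R_0|^2=s\big[4+\delta_1^2\delta_2^2+(\delta_1-\delta_2)^2\big]. \tag{21}$$

For incidence from the right, choose $s=0.3$. Then $\delta_1=-2.325$ and $\delta_2=-0.4533125$. This fixes the input, $4|R_0|^2=2.5842\ldots$, and gives $t_R=0.464\ldots$. Rounded to three decimals, $b_1=4.011$, $b_2=-1.537$ and $K=-5.154$. Hence $Q(1)<-3$ and $Q(-1)>5$.

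For incidence from the left, the right side of (21) is $2.492\ldots$ at $s=0.10$ and $2.598\ldots$ at $s=0.11$. So there is a solution with the same input and $0.10<s<0.11$, that is, with $0.154<t_L<0.171$. On this interval $0.613<p_1<0.680$, and consequently

$$1.1<b_1<1.6,\qquad4.6<b_2<4.8,\qquad5.5<K<6.2 .$$

Hence $Q(1)<-4$ and $Q(-1)>8$. By (18), condition (S1) holds in both directions, and Theorems 1 and 3 give the first claim.

For the second claim, place the large mode on the exit site. Equation (9) reads $p[(V_{\rm in}+p)^2+1]=2.5842\ldots$. By a sign change it has a root in $(2.55,2.60)$ for incidence from the left, and a root in $(2.50,2.55)$ for incidence from the right. At these roots $|(V_{\rm in}+p)(V_{\rm in}+3p)|$ is less than $0.39$ and $0.93$ respectively, so (S2) holds. Formula (11) then places the limit of $t_L/t_R$ between $0.826$ and $0.844$.

*Proof of (c).* Let $k=\pi/2$, $\alpha_1=1$, $\alpha_2=0$ and $V_2=v\in(0,1)$. Put $\lambda=1+v^2$ and $\gamma=1+1/\lambda$. For a large number $W$, choose

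$$V_1=v/\lambda-W,\qquad 4|R_0|^2=W\gamma^2 .$$

Eliminating $u_2$, one finds that $p=|u_1|^2$ satisfies

$$p\big[(p-W)^2+\gamma^2\big]=\begin{cases}W\gamma^2&\text{(from the left)},\\ W\gamma^2/\lambda&\text{(from the right)}.\end{cases}$$

In both cases the transmission coefficient is $4/\big(\lambda[(p-W)^2+\gamma^2]\big)$, and

$$Q(1)=-b_1(1-v^2)-v^2-2a_1v,\qquad Q(-1)=\lambda b_1+v^2+4-2a_1v .$$

From the left, $p=W$ is a root. It has $t_L=4\lambda/(1+\lambda)^2$, which is the known bound for a single Kerr resonator [6]. Here $a_1=W+v/\lambda$ and $b_1=(v/\lambda)(2W+v/\lambda)$ are positive. Thus $Q(1)<0$ and $Q(-1)=4+v^2-v^2/\lambda>0$.

From the right, a root exists, and every root satisfies $p\le W/\lambda$. Hence $W-p\ge Wv^2/\lambda$, which gives $t_R\le4\lambda/(W^2v^4)$ and $p=O(1/W)$. Then $a_1=-W+O(1)$ and $b_1=W^2+O(W)$, so $Q(1)<0<Q(-1)$ for large $W$.

Choose $v$ small and then $W$ large, and apply Theorems 1 and 3.

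*Proof of (d).* Let $k<\pi/2$, $V_1=0$, $V_2=-\cos k$ and $d=1$. Choose $R_0$ so that $p=\frac12\cos k$ solves (9). Condition (19) holds both for this $p$ and for $p=0$, so the solutions in both directions are stable. The limit (20) equals $1+\frac14\cot^2k$, which diverges as $k\to0$. ∎

## 6 Summary and conclusions

The open DNLS lattice supports exact, stable, quasiperiodic and nonreciprocal solutions, as suggested in [1]. They consist of a scattered plane wave and a defect mode whose sidebands all lie outside the band. At a fixed input they form continuous families. Under (S1) or (S2), a perturbed solution radiates its excess into the leads and converges to a member of the family. This holds in particular for the dimer of [1], where stable solutions transmit about 16% of the incident current in one direction and 46% in the other.

The results have three limits. First, they concern small and large defect modes. They do not identify the particular orbit of intermediate amplitude seen in the simulation of [1] at $|R_0|^2=2$, although Theorem 4(a) gives exact quasiperiodic solutions at that input too. Second, the large modes transmit weakly, at order $\Omega^{-4}$. The nearly ideal diode of Theorem 4(c) uses small modes and, as in [1, 2], a branch that exists for only one direction of incidence. Third, Theorem 3 excludes a second undamped mode. Combination frequencies of two such modes can fall inside the band, and we leave their long-time behaviour open.

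## References

1. S. Lepri and G. Casati, *Nonreciprocal wave propagation through open, discrete nonlinear Schrödinger dimers*, arXiv:1211.4996.
2. S. Lepri and G. Casati, Phys. Rev. Lett. **106**, 164101 (2011).
3. D. Law, J. D'Ambroise, P. G. Kevrekidis and D. Kip, *Asymmetric wave propagation through saturable nonlinear oligomers*, arXiv:1412.4856.
4. M. A. Wasay, *Asymmetric wave transmission through one dimensional lattices with cubic-quintic nonlinearity*, arXiv:1810.00631.
5. Y. Shi, Z. Yu and S. Fan, Nature Photonics **9**, 388 (2015).
6. D. L. Sounas and A. Alù, Phys. Rev. B **97**, 115431 (2018).
7. J. D'Ambroise, P. G. Kevrekidis and S. Lepri, *Eigenstates and instabilities of chains with embedded defects*, arXiv:1211.5707.
8. B. A. Malomed and M. Ya. Azbel, Phys. Rev. B **47**, 10402 (1993).
9. S. Lepri and A. Pikovsky, *Nonreciprocal wave scattering on nonlinear string-coupled oscillators*, arXiv:1407.6555.
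10. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
11. M. Johansson and S. Aubry, Nonlinearity **10**, 1151 (1997).
12. M. Maeda, *Existence and asymptotic stability of quasi-periodic solution of discrete NLS with potential in $\mathbb Z$*, arXiv:1412.3213.
13. E. G. Charalampidis, G. James, J. Cuevas-Maraver, D. Hennig, N. I. Karachalios and P. G. Kevrekidis, *Existence, stability and spatio-temporal dynamics of time-quasiperiodic solutions on a finite background in discrete nonlinear Schrödinger models*, arXiv:2306.08072.
14. S. Flach, A. E. Miroshnichenko, V. Fleurov and M. V. Fistul, Phys. Rev. Lett. **90**, 084101 (2003).
15. J.-A. Sepulchre and R. S. MacKay, Nonlinearity **10**, 679 (1997).
16. T. Kato, Math. Ann. **162**, 258 (1966).
17. A. Soffer and M. I. Weinstein, Commun. Math. Phys. **133**, 119 (1990).
18. S. Gustafson, K. Nakanishi and T.-P. Tsai, Int. Math. Res. Not. **2004**, 3559 (2004).
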